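\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts,fullpage,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\slope}{{\sf m}}
\newcommand{\cangle}{\overline{\angle}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{MainThm}{Main Theorem}

\begin{document}

\title[Boundaries of Croke-Kleiner Admissible Groups]
{A Short Proof That the CAT(0) Boundaries of a Croke-Kleiner Admissible Group Are Equivariantly CE Equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guilbault and Mooney proved that the Furstenberg limit set of two geometric actions of a Croke-Kleiner admissible group on CAT(0) spaces projects to each boundary with contractible fibers. This answers Bestvina's Equivariant Cell-like Equivalence Question for these groups. We give a simpler proof of their theorem. Both boundaries are covered by sets indexed by one collection of labels, and a sequence of group elements with a given label accumulates only on the corresponding sets. The shape of each fiber is then determined by connectedness. The proof uses only standard facts about CAT(0) spaces and hyperbolic groups. In particular, it does not depend on Croke and Kleiner's theory of templates.
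\end{abstract}

\maketitle

Croke and Kleiner \cite{CK00} found a group $\Gamma$ that acts geometrically on two CAT(0) spaces with nonhomeomorphic boundaries. Their example led to Question~2.6 of \cite{Bestvina}, whose equivariant form is the following.\medskip

\noindent\textbf{Bestvina's Equivariant Cell-like Equivalence Question.}
\emph{Can any two boundaries of a CAT(0) group $G$ be joined by a finite zigzag of $G$-equivariant cell-like maps between compacta?}\medskip

\noindent Guilbault and Mooney \cite{GM2} gave a positive answer for the admissible groups of \cite{CK02}. These are called \emph{Croke-Kleiner admissible}, or \emph{CKA}, groups, and $\Gamma$ is one of them.

\begin{ThmA}[Guilbault--Mooney]
Any two CAT(0) boundaries of a CKA group $G$ are $G$-equivariantly cell-like equivalent.
\end{ThmA}

They derived Theorem~A from a sharper statement, recalled below as the Main Theorem. Our purpose is to give a short, self-contained proof of that statement.

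\section{Introduction}

\subsection{CAT(0) groups and their boundaries}
Let $X$ be a proper CAT(0) space with basepoint $x$. We give $\overline X=X\cup\partial X$ the cone topology and fix a compatible metric $\overline d$. Closed $r$-neighborhoods in $X$ are denoted by $N_r$, and comparison angles at $x$ by $\cangle_x$. We use the following facts from \cite{BH}.
\begin{itemize}
\item[(C1)] If $p_n$ leaves every bounded set and stays within a bounded distance of $[x,q_n]$, then $\overline d(p_n,q_n)\to0$.
\item[(C2)] (Law of cosines.) If $a=d(x,p)$, $b=d(x,q)$ and $s=d(p,q)$, then
\[
\sin^2\frac{\cangle_x(p,q)}2=\frac{s+a-b}{2a}\cdot\frac{s+b-a}{2b},
\]
and both factors lie in $[0,1]$.
\item[(C3)] (Alexandrov's Lemma, I.2.16.) If $q\in[p,p']$ and $x\notin[p,p']$, then $\cangle_x(p,q)+\cangle_x(q,p')\le\cangle_x(p,p')$.
\item[(C4)] (II.9.7 and II.9.8.) The angular metric $\angle$ on $\partial X$ is complete, and its topology is at least as fine as the cone topology. As $p$ and $q$ go to infinity along $[x,\xi)$ and $[x,\eta)$, we have $\cangle_x(p,q)\to\angle(\xi,\eta)$.
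\end{itemize}
We also need two standard facts about a hyperbolic group $H$ acting geometrically on a proper CAT(0) space $B$, whose boundary is then $\partial H$. See \cite[Chapter~III.H]{BH} and \cite{GH}.
\begin{itemize}
\item[(H1)] A sequence of segments or lines in $B$ that leaves every bounded set has a subsequence that shrinks, endpoints included, to one point of $\partial H$. If both endpoints of a sequence of lines converge to $\omega\in\partial H$, then the lines shrink to $\omega$.
\item[(H2)] An element $h\in H$ of infinite order fixes exactly two points $h^{\pm\infty}$ of $\partial H$, and $\langle h\rangle$ acts cocompactly on their complement. If $\omega_n\to h^\infty$ and $k_n\ge0$, then $h^{k_n}\omega_n\to h^\infty$. Two infinite order elements with a common fixed point have a common nontrivial power.
\end{itemize}

\subsection{The F-set}
Throughout, $G$ acts geometrically on proper CAT(0) spaces $X$ and $X'$ with basepoints $x$ and $x'$. Whatever is defined or proved for $X$ applies to $X'$, where it is marked with a prime. The \emph{F-set}, or Furstenberg limit set, is the $G$-invariant compactum
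\[
\overline\Lambda=\{(\zeta,\xi)\in\partial X\times\partial X' : g_nx\to\zeta\text{ and }g_nx'\to\xi\text{ for some sequence }(g_n)\subset G\}.
\]
In \cite{GM2} it is defined as the image in $\partial X\times\partial X'$ of the limit set of the diagonal action on $X\times X'$. The two definitions agree because $d(x,g_nx)/d(x',g_nx')$ stays away from $0$ and $\infty$ when $g_n$ leaves every finite set.

The coordinate projections of $\overline\Lambda$ are the \emph{F-maps}, and their point preimages are the \emph{F-fibers}. The F-maps are continuous and equivariant. By symmetry it is enough to study the fibers over $\partial X$, which are copies of the sets
\[
F(\zeta)=\{\xi\in\partial X':(\zeta,\xi)\in\overline\Lambda\}.
\]

\subsection{The main result}

\begin{MainThm}[Guilbault--Mooney \cite{GM2}]
If $G$ is a CKA group, then every F-fiber is contractible. Hence the F-maps $\partial X\leftarrow\overline\Lambda\to\partial X'$ are $G$-equivariant cell-like maps.
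\end{MainThm}

Contractible compacta are cell-like, so the second assertion and Theorem~A follow from the first.

\subsection{Relationship to earlier work}
The only earlier proof we know is that of \cite{GM2}, which builds on \cite{GM1}. We keep its division into rational non-poles, poles and irrational points. From those papers we also take the proof that fibers are connected, the comparison of slopes in a vertex group, and the idea of pushing a sequence by powers of a central element. The vertex spaces and edge flats, and the observation that geodesics between edge flats pass near certain lines, come from \cite{CK02}. We reprove everything we use from these sources.

There are three simplifications.
\begin{enumerate}
\item In \cite{GM2}, sequences are sorted into five types, which are followed through a series of lemmas on nearest points. Here one statement, Proposition~\ref{prop:labels}, locates all the fibers.
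\item For poles, \cite{GM2} uses estimates on Alexandrov angles and a lemma on double sequences. Here the connectedness argument is simply run a second time.
\item For irrational points, \cite{GM2} quotes \cite[Proposition~7.3]{CK02}, which rests on the shadowing of geodesics by templates. We replace it by the elementary Lemma~\ref{lem:arc}.
\end{enumerate}
Our set of labels is modeled on the boundaries that Dahmani \cite{Dahmani} and Martin \cite{Martin} assemble from the ends of a tree and the boundaries of vertex groups.

\section{F-Fibers are Connected}

In this section $G$ is any infinite CAT(0) group. An \emph{$\epsilon$-chain} is a finite sequence of points with steps of length at most $\epsilon$.

\begin{lemma}\label{lem:chain}
Let $P_1\supset P_2\supset\cdots$ be nonempty subsets of a compact metric space. Suppose any two points of $P_m$ are joined by an $\epsilon_m$-chain in $\overline{P_m}$, where $\epsilon_m\to0$. Then $\bigcap\overline{P_m}$ is a continuum.
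\end{lemma}

\begin{proof}
The intersection is compact and nonempty. Suppose it is the union of two nonempty closed sets at distance $3\delta>0$. For large $m$, their open $\delta$-neighborhoods cover $\overline{P_m}$ and both meet $P_m$. No $\epsilon_m$-chain can pass from one to the other once $\epsilon_m<\delta$.
\end{proof}

Let $\rho$ be the ray from $x$ to $\zeta\in\partial X$. The \emph{shadow} $U_m$ of $\zeta$ is the set of $p\in X$ such that $[x,p]$ meets the open unit ball about $\rho(m)$. Shadows are path connected, and they are nested by convexity of the metric. A sequence in $X$ converges to $\zeta$ if and only if it eventually lies in each $U_m$.

Fix $D$ with $N_D(Gx)=X$, and let $S$ be the finite set $\{s\in G:d(x,sx)\le2D+1\}$. Subdividing a path gives the following.
\begin{itemize}
\item[(P)] If $gx$ and $hx$ are within $D$ of the ends of a path $\gamma$, then there are $g=g_0,\dots,g_k=h$ with $g_i^{-1}g_{i+1}\in S$ and $g_ix\in N_D(\gamma)$.
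\end{itemize}

\begin{prop}\label{prop:connected}
For every $\zeta\in\partial X$, the set $F(\zeta)$ is a continuum.
\end{prop}

\begin{proof}
Put $P_m=\{gx':gx\in N_D(U_m)\}$, so that $F(\zeta)=\bigcap\overline{P_m}$. By (P), any two points of $P_m$ are joined by a chain in $P_m$ whose steps have length at most $\max_{s\in S}d(x',sx')$ in $X'$. The sets $P_m$ leave every bounded set, so by (C1) the lengths of these steps in $\overline{X'}$ tend uniformly to $0$. Apply Lemma~\ref{lem:chain}.
\end{proof}

\section{Croke-Kleiner Admissible Groups}

Let $G$ be the fundamental group of a finite graph of groups with at least one edge, and let $T$ be its Bass-Serre tree. Stated in terms of stabilizers in $T$, the conditions of \cite{CK02} for $G$ to be \emph{admissible} are these.
\begin{itemize}
\item[(A1)] Each vertex group $G_v$ has infinite cyclic center $\langle c_v\rangle$, and $H_v=G_v/\langle c_v\rangle$ is nonelementary hyperbolic. Each edge group $G_e$ is isomorphic to $\Z^2$.
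\item[(A2)] Distinct edges with a common vertex have incommensurable stabilizers.
\item[(A3)] If $e=vw$, then $\langle c_v\rangle\cap G_e$ and $\langle c_w\rangle\cap G_e$ generate a finite index subgroup of $G_e$.
\end{itemize}
Assume these from now on. If $e$ is an edge at $v$, then $e$ and $c_ve$ have the same stabilizer, so $c_v\in G_e$ by (A2). Thus for $e=vw$, the elements $c_v$ and $c_w$ are independent in $G_e$. For distinct edges $e,f$ at $v$, the group $G_e\cap G_f$ has rank one, so each of its elements has a positive power in $\langle c_v\rangle$. Two things follow. First, \emph{the pointwise stabilizer of a segment of length three is trivial}. Second, the fixed tree of $c_v$ is exactly the star of $v$. This star has more than one edge, so \emph{the centralizer of $c_v$ is $G_v$}.

\subsection{Decompositions of CKA Spaces}
Let $Y_v\subset X$ be the union of the axes of $c_v$. By \cite[II.6.8]{BH}, it is a closed convex set that splits as $B_v\times\R$. The group $G_v$ preserves the splitting and acts on $\R$ by translations, and $c_v$ acts trivially on $B_v$.

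The action of $G_v$ on $Y_v$ is cocompact (compare \cite{Ruane}). Indeed, if $gx\in N_D(Y_v)$, then $g^{-1}c_vg$ moves $x$ a bounded distance, so $g$ lies in one of finitely many right cosets of the centralizer $G_v$. Consequently $H_v$ acts geometrically on $B_v$, and $\partial B_v=\partial H_v$.

For an edge $e=vw$, the Flat Torus Theorem \cite[II.7.1]{BH} gives a flat plane $Y_e\subset Y_v\cap Y_w$ on which $G_e$ acts as a lattice of translations. Choose these flats equivariantly. They form a locally finite family, since there are finitely many orbits of edges and $Y_e$ lies in a bounded neighborhood of $G_ex$.

In $Y_v$ we have $Y_e=L_e\times\R$, where $L_e\subset B_v$ is an axis of $c_w$. Write $\partial_ve\subset\partial H_v$ for its pair of endpoints. These are the fixed points of $c_w$, so they do not depend on $X$. By (H2) and (A2),
\begin{equation}\label{eq:disjoint}
\partial_ve\cap\partial_vf=\emptyset\quad\text{for distinct edges $e,f$ at $v$.}
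\end{equation}

\begin{lemma}[Separation]\label{lem:sep}
For any vertices $u,u'$ there is an $r$ with the following property. If $g,h\in G$ and an edge $e$ separates $gu$ from $hu'$, then every path from $gx$ to $hx$ meets $N_r(Y_e)$.
\end{lemma}

\begin{proof}
Take $g_0,\dots,g_k$ as in (P). The edge $e$ lies between two consecutive terms of $g_0u,\dots,g_ku,g_ku'$. So for some $i$, the edge $g_i^{-1}e$ is one of the finitely many edges of $[u,u']\cup\bigcup_{s\in S}[u,su]$. This bounds $d(g_ix,Y_e)=d(x,Y_{g_i^{-1}e})$.
\end{proof}

\subsection{Boundaries of CKA Groups}
The boundary $\partial Y_v$ is the suspension of $\partial H_v$. Its suspension points $c_v^{\pm\infty}$ are the \emph{poles} of $v$, and the closed arcs between them are its \emph{longitudes}. For $e=vw$, the circle $\partial Y_e$ consists of the two longitudes over $\partial_ve$. It contains the poles of $v$ and of $w$, and these four points are distinct. A point of $\partial X$ is \emph{rational} if it lies in some $\partial Y_v$, and \emph{irrational} otherwise.

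Let $\partial T$ be the set of ends of $T$. The set of \emph{labels} is
\[
\Omega=\partial T\sqcup\bigsqcup_v\partial H_v .
\]
It does not depend on $X$. Each label $\omega$ determines a set $A_\omega\subset\partial X$. For $\omega\in\partial H_v$, let $A_\omega$ be the longitude of $\partial Y_v$ over $\omega$. For $\omega\in\partial T$, let $A_\omega$ be the set of limits of sequences $(g_nx)$ such that $g_nu\to\omega$ for one, and hence every, vertex $u$.

\begin{lemma}[Overlaps]\label{lem:overlap}
Let $\zeta\in\partial X$.
\begin{enumerate}
\item If $\zeta\in\partial Y_v\cap\partial Y_w$, then $\zeta\in\partial Y_e$ for every edge $e$ of $[v,w]$, and $\zeta$ is a pole of every interior vertex of $[v,w]$.
\item If $\zeta\in A_\omega$ for an end $\omega$, then $\zeta\notin A_\eta$ for all labels $\eta\ne\omega$. In particular, $\zeta$ is irrational.
\end{enumerate}
\end{lemma}

\begin{proof}
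Suppose $g_nx\to\zeta$ and $h_nx\to\zeta$, and that $e$ separates $g_nu$ from $h_nu'$ for large $n$. Shadows are path connected, so every shadow of $\zeta$ meets $N_r(Y_e)$ by Lemma~\ref{lem:sep}. Hence $\zeta\in\partial Y_e$. If this holds for two edges at one vertex, then $\zeta$ is a pole of that vertex by \eqref{eq:disjoint}.

Every point of $\partial Y_v$ is the limit of a sequence $(g_nx)$ with $g_nv=v$, so (1) follows. If (2) failed, the first paragraph would apply to all but finitely many edges of a ray to $\omega$. Then $\zeta$ would be a pole of two adjacent vertices, which is impossible.
\end{proof}

\subsection{Slopes of Elements in Vertex Groups}
Fix a vertex $v$. Let $t:G_v\to\R$ be the homomorphism recording translation in the $\R$-factor of $Y_v$, scaled so that $t(c_v)=1$. Write $|a|$ for the word length of the image of $a\in G_v$ in $H_v$, and put $\slope(a)=t(a)/(1+|a|)$.

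\begin{lemma}\label{lem:slope}
For a sequence $(a_n)\subset G_v$ and a fixed choice of sign, the conditions $a_nx\to c_v^{\pm\infty}$, $\ a_nx'\to c_v^{\pm\infty}$ and $\slope(a_n)\to\pm\infty$ are equivalent.
\end{lemma}

\begin{proof}
The first and third are equivalent because an orbit map $H_v\to B_v$ is a quasi-isometry. The homomorphism $t-t'$ factors through $H_v$, so it is bounded by a multiple of $|\cdot|$. Thus $\slope-\slope'$ is bounded.
\end{proof}

\section{Notes on Lines and Axes}

Our first lemma says that geodesics between adjacent edge flats pass near a line that is determined by the group alone.

\begin{lemma}[Gates]\label{lem:gate}
Let $e=vw$. There are integers $k(f)$, indexed by the edges $f\ne e$ at $w$ and independent of $X$, with the following property. Given $r\ge0$ and an axis $\ell\subset Y_e$ of $c_w$, there is an $R$ such that, for all $f$, every segment meeting both $N_r(Y_e)$ and $N_r(Y_f)$ meets $N_R(c_v^{k(f)}\ell)$.
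\end{lemma}

\begin{proof}
By (H2), there is a compact set $C\subset\partial H_w\setminus\partial_we$ whose $\langle c_v\rangle$-translates cover $\partial H_w\setminus\partial_we$. By \eqref{eq:disjoint}, we can choose $k(f)$ so that $c_v^{-k(f)}\partial_wf$ meets $C$. Since $c_v$ preserves $Y_e$, it suffices to treat the edges $f$ for which $\partial_wf$ meets $C$, with $\ell$ in place of $c_v^{k(f)}\ell$. By convexity of the metric we may assume that the segment runs from $Y_e$ to $Y_f$. It then lies in $Y_w$ and projects to a segment of $B_w$ from $L_e$ to $L_f$. We must show that all these projections meet a fixed bounded set.

If not, then by (H1) some sequence of segments from $L_e$ to lines $L_{f_n}$ shrinks to a point $\omega$, which lies in $\partial_we$. No edge $f$ occurs infinitely often among the $f_n$, since otherwise $\omega\in\partial_wf$, contrary to \eqref{eq:disjoint}. By local finiteness the lines $L_{f_n}$ leave every bounded set, so a subsequence of them shrinks to a point, necessarily $\omega$. Each has an endpoint in $C$, so $\omega\in C$. This is a contradiction.
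\end{proof}

The next two lemmas hold in every proper CAT(0) space.

\begin{lemma}[Arcs]\label{lem:arc}
Let $K\subset\partial X$ be a continuum, let $R\ge0$, and let $\ell_n$ be lines with $d(x,\ell_n)\to\infty$. If $[x,\xi)$ meets $N_R(\ell_n)$ for all $\xi\in K$ and all $n$, then $K$ is a point or an arc.
\end{lemma}

\begin{proof}
Take finitely many points $\xi_1,\dots,\xi_k\in K$, and choose $p_n^i\in\ell_n$ within $R$ of $[x,\xi_i)$. After passing to a subsequence and renumbering, $p_n^1,\dots,p_n^k$ occur in this order along $\ell_n$. By (C2), moving two points far from $x$ by at most $R$ has a small effect on their comparison angle. So $\cangle_x(p_n^i,p_n^j)\to\angle(\xi_i,\xi_j)$ by (C4). Now (C3) and the triangle inequality give
\[
\angle(\xi_1,\xi_i)+\angle(\xi_i,\xi_j)=\angle(\xi_1,\xi_j)\qquad(i\le j).
\]
Thus every finite subset of $(K,\angle)$ embeds isometrically in $\R$. Such an embedding is determined by its values at two points, so all of $(K,\angle)$ embeds isometrically in $\R$.

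The space $(K,\angle)$ is bounded, and it is complete by (C4). It is therefore compact, and its topology agrees with the cone topology. Hence $K$ is homeomorphic to a continuum in $\R$.
\end{proof}

\begin{lemma}[Pushing]\label{lem:push}
Let $c$ be a hyperbolic isometry of $X$. If $p_n\in X$ converges to $c^\infty$ and $k_n\ge0$, then $c^{k_n}p_n\to c^\infty$.
\end{lemma}

\begin{proof}
Let $\alpha$ be an axis of $c$ directed toward $c^\infty$, and take $x=\alpha(0)$. Put
\[
\beta_m(p)=d(\alpha(0),p)-d(\alpha(m),p)\le m .
\]
A sequence $(q_n)$ converges to $c^\infty$ if and only if $d(\alpha(m),[x,q_n])\to0$ for each $m>0$. By (C2) and the CAT(0) inequality, this holds if and only if $\beta_m(q_n)\to m$ for each $m>0$. Since $s\mapsto d(\alpha(s),p)$ is convex, $\beta_m(cp)\ge\beta_m(p)$ for all $p$. The lemma follows.
\end{proof}

\section{F-Fibers of CKA Groups}

\subsection{Labels of Sequences}
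We say that a sequence of vertices $u_n\neq v$ \emph{converges to $\omega\in\partial H_v$} if both points of $\partial_ve_n$ converge to $\omega$, where $e_n$ is the first edge of $[v,u_n]$. In that case no edge occurs infinitely often among the $e_n$. Convergence to an end of $T$ has its usual meaning. A sequence $(g_n)\subset G$ \emph{has label $\omega$} if $g_nu\to\omega$ for some vertex $u$. A sequence may have several labels, but the notion makes no reference to $X$ or $X'$.

\begin{prop}\label{prop:labels}
Every sequence of distinct elements of $G$ has a subsequence with a label. If $(g_n)$ has label $\omega$, then all limit points of $(g_nx)$ lie in $A_\omega$, and all limit points of $(g_nx')$ lie in $A'_\omega$. Consequently
\begin{equation}\label{eq:fiber}
F(\zeta)\subset\bigcup\{A'_\omega:\zeta\in A_\omega\}.
\end{equation}
\end{prop}

\begin{proof}
A segment of length three has trivial pointwise stabilizer, so $g_nu$ takes infinitely many values for one of its vertices $u$. If the subtree spanned by these values is locally finite, then a subsequence converges to an end. Otherwise there are a vertex $v$ and a subsequence for which the first edges $e_n$ of $[v,g_nu]$ are distinct. The lines $L_{e_n}$ leave every bounded set, so (H1) gives a further subsequence with a label in $\partial H_v$.

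For an end $\omega$, the second assertion is the definition of $A_\omega$. Suppose $g_nu\to\omega\in\partial H_v$, with first edges $e_n$. For large $n$, the edge $e_n$ separates $u$ from $g_nu$. By Lemma~\ref{lem:sep}, the segment $[x,g_nx]$ passes within $r$ of a point $(y_n,s_n)\in L_{e_n}\times\R$. By (H1) we have $y_n\to\omega$, so the points $(y_n,s_n)$ accumulate only on the longitude $A_\omega$. By (C1), so do the points $g_nx$. The same argument applies in $X'$.
\end{proof}

Since $F(\zeta)$ is nonempty, every $\zeta\in\partial X$ lies in some $A_\omega$. We now treat the three kinds of boundary points in turn.

\subsection{F-Fibers of Rational Non-Poles}

\begin{prop}\label{prop:nonpole}
If $\zeta$ is rational and is not a pole of any vertex, then $F(\zeta)$ is a point or an arc.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:overlap}, $\zeta$ lies in no $A_\omega$ with $\omega\in\partial T$, and the vertices $v$ with $\zeta\in\partial Y_v$ are pairwise adjacent. So there are at most two such vertices, and each has just one longitude through $\zeta$.

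If there is one vertex, then \eqref{eq:fiber} places $F(\zeta)$ in a single longitude. If there are two, joined by $e=vw$, then $\zeta\in\partial Y_e$, and the two labels lie in $\partial_ve$ and $\partial_we$. Now \eqref{eq:fiber} places $F(\zeta)$ in the union of two semicircles of $\partial Y'_e$, one bounded by the poles of $v$ and the other by the poles of $w$. This union is an arc. In either case Proposition~\ref{prop:connected} finishes the proof.
\end{proof}

\subsection{F-Fibers of Poles}

\begin{prop}\label{prop:pole}
If $\zeta$ is a pole, then $F(\zeta)$ is contractible.
\end{prop}

\begin{proof}
We may write $\zeta=c^\infty$, where $c=c_v$. Let $\xi\in F(\zeta)$. Choose $(g_n)$ with $g_nx\to\zeta$ and $g_nx'\to\xi$, and with $g_nu\to\omega$ for some vertex $u$ and label $\omega$. Then $\zeta\in A_\omega$ and $\xi\in A'_\omega$. Since $\zeta$ is not a pole of any neighbor of $v$, Lemma~\ref{lem:overlap} leaves two possibilities.
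\begin{itemize}
\item[(a)] $\omega\in\partial H_v$. Then $A'_\omega$ is a longitude of $\partial Y'_v$.
\item[(b)] $\omega$ is the attracting fixed point of $c$ in $\partial H_w$, for a neighbor $w$ of $v$. Then $A'_\omega$ is a semicircle of $\partial Y'_{vw}\subset\partial Y'_v$ that contains $c^\infty$ and misses $c^{-\infty}$.
\end{itemize}
In particular $\xi\in\partial Y'_v$. We will show that $\xi\ne c^{-\infty}$, and that $F(\zeta)$ contains the part of the longitude of $\partial Y'_v$ between $\xi$ and $c^\infty$. Sliding along longitudes is a contraction of $\partial Y'_v\setminus\{c^{-\infty}\}$ to $c^\infty$, and it will then restrict to a contraction of $F(\zeta)$.\medskip

\noindent\emph{Step 1: $\xi\ne c^{-\infty}$.}
Suppose otherwise, so that we are in case (a). We may assume that $d_T(v,g_nu)\ge2$. Indeed, if this distance is $1$ along a subsequence, take two neighbors of $u$. For one of them, $u'$, we have $g_nu'\neq v$ infinitely often, and we replace $u$ by $u'$.

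After passing to a subsequence, the first two edges of $[v,g_nu]$ are $h_ne$ and $h_nf_n$, where $e=vw$ is fixed, $h_n\in G_v$, and $f_n\neq e$ is an edge at $w$. Both edges separate $u$ from $g_nu$ for large $n$. Apply Lemmas~\ref{lem:sep} and~\ref{lem:gate} in both spaces. An axis of $c_w$ is at finite Hausdorff distance from any $\langle c_w\rangle$-orbit, so we obtain elements $a_n,b_n$ of the \emph{same} coset
\[
h_nc^{k(f_n)}\langle c_w\rangle\subset G_v
\]
such that $a_nx$ is at bounded distance from $[x,g_nx]$ and $b_nx'$ is at bounded distance from $[x',g_nx']$.

Since $a_ne=b_ne=h_ne$, both sequences leave every finite set. Hence $a_nx\to c^\infty$ and $b_nx'\to c^{-\infty}$ by (C1). Lemma~\ref{lem:slope} gives $\slope(a_n)\to\infty$ and $\slope(b_n)\to-\infty$. Therefore, for large $n$,
\[
\slope(b_n^{-1}a_n)\ge\frac{t(a_n)-t(b_n)}{2+|a_n|+|b_n|}\ge\min\{\slope(a_n),-\slope(b_n)\}\longrightarrow\infty ,
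\]
and so $b_n^{-1}a_nx\to c^\infty$. But $b_n^{-1}a_n\in\langle c_w\rangle$, whose orbits accumulate only at the poles of $w$. This is a contradiction.\medskip

\noindent\emph{Step 2: $F(\zeta)$ contains the arc from $\xi$ to $c^\infty$.}
Put
\[
P_m=\{c^kg_nx':n\ge m,\ k\ge0\},\qquad K=\bigcap\overline{P_m}.
\]
The set $K$ contains $\xi$ and $c^\infty$. Each of its points is the limit of a sequence $c^{k_j}g_{n_j}x'$ with $k_j\ge0$ and $n_j\to\infty$. By Lemma~\ref{lem:push}, $c^{k_j}g_{n_j}x\to\zeta$. Moreover, the sequence $(c^{k_j}g_{n_j})$ still has label $\omega$. In case (a) this is because $c$ acts trivially on $\partial H_v$, and in case (b) it follows from (H2). Hence $K\subset F(\zeta)\cap A'_\omega$.

The homeomorphism $c$ of $\overline{X'}$ fixes $\partial Y'_v$ pointwise, and so fixes $K$ pointwise. By compactness, $\max\{\overline d(p,cp):p\in\overline{P_m}\}$ tends to $0$. Choose $\epsilon_m\to0$ strictly larger than these maxima. The forward $c$-orbit of any point of $P_m$ stays in $P_m$ and converges to $c^\infty$, so it yields an $\epsilon_m$-chain from that point to $c^\infty$. By Lemma~\ref{lem:chain}, $K$ is connected.

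Thus $K$ is a continuum that contains $\xi$ and $c^\infty$ and lies in at most two longitudes of $\partial Y'_v$. By Step~1 it misses $c^{-\infty}$. It therefore contains the required arc.
\end{proof}

\subsection{F-Fibers of Irrational Points}

\begin{prop}\label{prop:irrational}
If $\zeta$ is irrational, then $F(\zeta)$ is a point or an arc.
\end{prop}

\begin{proof}
We have $\zeta\in A_\omega$ for an end $\omega$, so $F(\zeta)\subset A'_\omega$ by Lemma~\ref{lem:overlap}(2) and \eqref{eq:fiber}. Let $u_0,u_1,\dots$ be a ray to $\omega$, with edges $e_i=u_{i-1}u_i$. Take $r$ from Lemma~\ref{lem:sep}, applied in $X'$ with $u=u'=u_0$. There are finitely many orbits of oriented edges, so Lemma~\ref{lem:gate} gives a single constant $R$ and axes $\ell_i\subset Y'_{e_i}$ of $c_{u_i}$ such that every segment meeting $N_r(Y'_{e_i})$ and $N_r(Y'_{e_{i+1}})$ meets $N_R(\ell_i)$. By local finiteness, $d(x',\ell_i)\to\infty$.

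Let $\xi\in F(\zeta)$, and write $\xi=\lim g_nx'$ with $g_nu_0\to\omega$. Fix $i$. For large $n$, both $e_i$ and $e_{i+1}$ separate $u_0$ from $g_nu_0$, so $[x',g_nx']$ meets $N_R(\ell_i)$. The meeting points stay bounded as $n\to\infty$. Otherwise (C1) would make $\xi$ a pole of $u_i$, contrary to Lemma~\ref{lem:overlap}(2). Hence $[x',\xi)$ meets $N_R(\ell_i)$. Lemma~\ref{lem:arc} now applies to the continuum $F(\zeta)$.
\end{proof}

Propositions~\ref{prop:nonpole}, \ref{prop:pole} and~\ref{prop:irrational} cover every point of $\partial X$, and the roles of $X$ and $X'$ are symmetric. This proves the Main Theorem, and with it Theorem~A.

\end{document}
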